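\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

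\title[Zeros of Frobenius difference equations]{An effective
Skolem--Mahler--Lech theorem\\ for Frobenius difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derksen proved that the zeros of a linear recurrence with constant
coefficients in characteristic $p$ form a $p$-normal set. We extend this to
linear recurrences whose coefficients are rational functions of $x^{q^n}$,
or of $x^{q^{-n}}$, for a tuple $x$ of any length, and we show that the zero
set can be computed. This settles the dynamical Mordell--Lang problem for
skew-linear maps over the Frobenius endomorphism of a variety of any
dimension. It also settles the analogue, for Carlitz differential equations,
of Rubel's problem on vanishing Taylor coefficients. The main tool is a
Liouville-type inequality for the periods of a Frobenius difference equation.
\end{abstract}

\maketitle

\section{Introduction}

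This paper determines the zero sets of linear recurrences in positive
characteristic whose coefficients move along an orbit of Frobenius. The model
for such a result is the Skolem--Mahler--Lech theorem: in characteristic zero,
the zeros of a linear recurrence with constant coefficients form the union of
a finite set and finitely many arithmetic progressions. Rubel~\cite{R83} asked
whether the same holds for the Taylor coefficients of a solution of a linear
differential equation with polynomial coefficients, that is, for sequences
with
\[
P_r(n)a_{n+r}+\cdots+P_0(n)a_n=0 .
\]
There are partial answers (see \cite{BBY12}), but to our knowledge the
question is open. Ghioca and Xie~\cite{GX20} answered a variant, still in
characteristic zero, in which the coefficients are evaluated along an orbit of
a rational function of degree at least two.

In characteristic $p$ the shape of the answer changes, as Lech's sequence
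$(\theta+1)^n-\theta^n-1$ vanishes exactly at the powers of $p$.
Derksen~\cite{D07} found the correct statement for constant coefficients. The
zero set is \emph{$p$-normal} (see \S\ref{sub:normal}), and there is an
algorithm that finds it.

A polynomial in $n$ is periodic in characteristic $p$, so the literal
translation of Rubel's question adds nothing to Derksen's theorem. In the
arithmetic of $\FF_q[\theta]$, however, the part of the integer $n$ is taken
by the Carlitz bracket $\theta^{q^n}-\theta$, and the recurrences that one
meets have the form
\[
u_{n+1}=A\bigl(x^{q^{\epsilon n}}\bigr)u_n,\qquad \epsilon=\pm1,
\]
where $x$ is a tuple of field elements and $A$ is a matrix of rational
functions. The sign $\epsilon=1$ governs truncated multizeta values and the
logarithms of Anderson $t$-modules. The sign $\epsilon=-1$ governs the
solutions of linear differential equations in the Carlitz derivative, whose
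theory is developed in \cite{K09}.

The vanishing problem for these recurrences is also a case of the dynamical
Mordell--Lang problem in characteristic $p$, which asks for a description of
the set of times at which an orbit meets a subvariety. For arbitrary maps this
set is a finite union of progressions together with a set of density
zero~\cite{BGT15}. Ghioca and Scanlon proposed a description in the style of
Derksen's~\cite[Ch.~13]{BGT16}. It fails for general maps, by work of Xie and
Yang~\cite{XY}, and Gao and Yang~\cite{GY} have even realized
$\{p^a+p^{p^a}\}$ as a return set. The positive result closest to ours is
\cite[Thm.~1.8]{XY}, which concerns direct products with a self-map of a
curve. Combined with Derksen's theorem, it treats the product of a constant
invertible linear map with the Frobenius of a curve.

Our main result (Theorem~\ref{T:Main}) is that, for either sign, any $x$, any
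$A$ and any subvariety $V$, the set of $n$ with
$(x^{q^{\epsilon n}},u_n)\in V$ is $p$-normal. Thus the matrix may vary with
the base point, and the base may have any dimension. We also prove that this
set can be computed (Theorem~\ref{T:Effective}). In particular it is decidable
whether the set is empty, finite or cofinite.

As applications we describe the return sets of skew-linear maps over Frobenius
(Corollary~\ref{C:DML}) and the vanishing coefficients of solutions of Carlitz
differential equations (Corollary~\ref{C:Rubel}). We also show that a
polynomial identity among truncated multizeta values which holds for
infinitely many truncations holds for all but finitely many
(Corollary~\ref{C:MHS}).

The idea for $\epsilon=1$ is the following. For a suitable valuation the
orbit $x^{q^n}$ converges very quickly, and $u_n$ is, up to an analytic change
of basis, equal to $A_0^nw$. Here $A_0$ is a constant matrix and $w$ is a
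vector of \emph{periods}. The sequence under study becomes a series in
$z^{q^n}$, for local parameters $z$, whose coefficients are recurrences with
constant coefficients. We want its first nonzero term to dominate. This is not
automatic, because the periods are in general transcendental. For example,
$(1+z)^n-(1+z)^\alpha$ is infinitely often nonzero and smaller than any
prescribed positive function of $n$, if $\alpha\in\ZZ_p$ is chosen suitably.
We exclude this behavior by a Liouville-type inequality for linear forms in
$w$ (Theorem~\ref{T:Liouville}). For the algorithm we also show that the
algebraic relations among the periods can be recovered from identities between
sequences (Proposition~\ref{P:Growth}). The case $\epsilon=-1$ needs no
transcendence. There we use Cartier operators, as in \cite{Ch79,D07}, together
with Shirshov's height theorem.

The principle that relations among special values of solutions of Frobenius
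difference equations come from functional relations is due to Anderson,
Brownawell and Papanikolas~\cite{ABP04}. Our auxiliary polynomial belongs to
Mahler's method, which was developed in characteristic $p$ by
Denis~\cite{Den06} and Fernandes~\cite{F18}, among others. Working modulo the
ideal of the orbit follows Adamczewski and Faverjon~\cite{AF23}, who also
proved a Liouville-type inequality for Mahler values in characteristic
zero~\cite{AF26}. We need an effective inequality over fields of arbitrary
transcendence degree, and we prove it directly.

In \S\ref{sec:prelim} we state the main theorem and reduce it to a linear
form. The two signs are treated in \S\ref{sec:forward} and
\S\ref{sec:backward}. The applications are in \S\ref{sec:applications}, and
the algorithm is in \S\ref{sec:algorithm}.

\section{Preliminaries and statement of the main result}\label{sec:prelim}

\subsection{Notation}
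The following symbols are used throughout.

\medskip
\begin{tabular}{p{0.7in}@{\ $=$\ }p{3.9in}}
$\NN$ & $\{0,1,2,\ldots\}$.\\
$q$ & a power of the prime $p$, with $q>1$.\\
$c^{(n)}$ & $c^{q^n}$ for $n\in\ZZ$, taken entrywise on tuples and matrices.\\
$|\mu|$ & $\mu_1+\cdots+\mu_d$, for $\mu\in\NN^d$.\\
$Z^\mu$ & $Z_1^{\mu_1}\cdots Z_d^{\mu_d}$.
\end{tabular}

\medskip\noindent
The valuation of a vector or matrix is the least valuation of its entries.

\subsection{$p$-normal sets}\label{sub:normal}
An \emph{elementary $p$-nested set} is a set
\[
\{c_0+c_1\tilde q^{\,k_1}+\cdots+c_s\tilde q^{\,k_s}\mid
k_1,\ldots,k_s\in\NN\}\cap\NN,
\]
where $\tilde q>1$ is a power of $p$, the $c_i$ are rational with
$(\tilde q-1)c_i\in\ZZ$ and $c_0+\cdots+c_s\in\ZZ$, and $c_1,\ldots,c_s$ are
nonzero and not all negative. A subset of $\NN$ is \emph{$p$-normal} if, up to
a finite set, it is a finite union of infinite arithmetic progressions and
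elementary $p$-nested sets. This class is stable under finite unions, finite
modifications, and images under maps $n\mapsto en+j$ with $e\geq1$, $j\geq0$.

\begin{theorem}[{Derksen \cite[Thms.~1.8, 1.10]{D07}}]\label{T:Derksen}
If a sequence in a field of characteristic $p$ satisfies a linear recurrence
with constant coefficients, then its zero set is $p$-normal. Over a finitely
generated field, a description of this set in the above form can be computed.
\end{theorem}

\subsection{Forward and backward sequences}\label{sub:systems}
Let $K$ be an infinite, finitely generated field containing $\FF_q$. For
$c=\sum_i b_i\otimes r_i\in K\otimes_{\FF_q}K$ we put
\[
c[n]:=\sum_i b_ir_i^{q^n},\qquad \sigma(c):=\sum_i b_i\otimes r_i^q .
\]
Both maps are ring homomorphisms, and $\sigma(c)[n]=c[n+1]$. A \emph{system}
of size $N$ over $(K,q)$ consists of an $N\times N$ matrix $A$ and a row vector
$\lambda$ of length $N$, both with entries in $K\otimes_{\FF_q}K$, and a column
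vector $u_0\in K^N$. Its \emph{forward sequence} $(a_n)$ is defined by
\begin{equation}\label{E:forward}
u_{n+1}=A[n]u_n,\qquad a_n=\lambda[n]u_n,
\end{equation}
and its \emph{backward sequence} is defined by
\begin{equation}\label{E:backward}
u_{n+1}=\bigl(A[n]u_n\bigr)^{(1)},\qquad a_n=\lambda[n]u_n.
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{T:Main}
Let $\Omega$ be a perfect field of characteristic $p$, let
$\epsilon\in\{1,-1\}$ and $x\in\Omega^m$, and put $x_n:=x^{(\epsilon n)}$. Let
$A\in\Mat_N(\Omega(X_1,\ldots,X_m))$ be regular at $x_n$ for all $n\in\NN$.
Let $u_0\in\Omega^N$, and define $u_{n+1}:=A(x_n)u_n$. Then for every Zariski
closed $V\subseteq\Aff^m_\Omega\times\Aff^N_\Omega$ the set
\[
\cR:=\{n\in\NN\mid (x_n,u_n)\in V\}
\]
is $p$-normal.
\end{theorem}

\begin{remark}
The matrix $A$ may be singular. No independence is assumed between $x$ and the
coefficients of $A$ or $V$. For constant $A$ one recovers the first assertion
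of Theorem~\ref{T:Derksen}, which is used in the proof.
\end{remark}

\begin{lemma}\label{L:Linear}
The set $\cR$ is the zero set of a forward sequence if $\epsilon=1$, and of a
backward sequence if $\epsilon=-1$.
\end{lemma}

\begin{proof}
We may enlarge $\Omega$. If $V$ is defined by $Q_1,\ldots,Q_k$, we adjoin
indeterminates $t_i$ and replace these equations by $Q=\sum t_iQ_i$. The vector
of all monomials of degree at most $\deg Q$ in the entries of $u_n$ satisfies a
recurrence of the same kind as $u_n$. Replacing $u_n$ by this vector, we may
assume that $Q(x_n,u_n)=\lambda(x_n)u_n$ for a row vector $\lambda$ of
polynomials. The least common denominator $g$ of the entries of $A$ vanishes at
no $x_n$. Multiplying $u_n$ by $\prod_{i<n}g(x_i)$, we may assume that $A$ is
polynomial.

Let $K\supseteq\FF_q$ be an infinite finitely generated field containing $x$,
$u_0$ and the coefficients of $A$ and $\lambda$. For a polynomial
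$P=\sum_\alpha c_\alpha X^\alpha$ over $K$ we have
\[
P(x^{(n)})=\Bigl(\sum c_\alpha\otimes x^\alpha\Bigr)[n],\qquad
P(x^{(-n)})^{q^n}=\Bigl(\sum x^\alpha\otimes c_\alpha\Bigr)[n].
\]
The first formula settles the case $\epsilon=1$. If $\epsilon=-1$, the second
shows that the vectors $u_n^{(n)}$ and the scalars $(\lambda(x_n)u_n)^{q^n}$
satisfy equations of the form \eqref{E:backward}.
\end{proof}

\section{Proof of Theorem~\ref{T:Main} for $\epsilon=1$}\label{sec:forward}

\subsection{Reduced systems}\label{sub:reduced}
Let $z=(z_1,\ldots,z_d)$ be variables, $d\geq1$, and let
$\omega_1,\ldots,\omega_d$ be the square roots of the first $d$ primes. Put
$\wt{\mu}:=\sum\omega_i\mu_i$. These numbers are pairwise distinct, they
satisfy $\wt{\mu}\geq|\mu|$, and they form a discrete set. We define a
valuation on $\Frac\FF_q[\![z]\!]$ by
\[
v\Bigl(\sum c_\mu z^\mu\Bigr):=\min\{\wt{\mu}\mid c_\mu\neq0\}.
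\]

Suppose that $K\subset\Frac\FF_q[\![z]\!]$ is a finite separable extension of
$\FF_q(z)$, and let $R:=K\cap\FF_q[\![z]\!]$. Let $Z=(Z_1,\ldots,Z_d)$ be new
variables. For $c=\sum b_i\otimes r_i\in K\otimes_{\FF_q}R$ put
\[
c(Z):=\sum b_ir_i(Z)\in K[\![Z]\!].
\]
This ring homomorphism is injective, as one sees by taking the $b_i$ linearly
independent over $\FF_q$. The coefficients of $c(Z)$ have valuations bounded
below, and
\[
c[n]=c(z^{(n)}),\qquad \sigma(c)(Z)=c(Z^q),
\]
where $Z^q=(Z_1^q,\ldots,Z_d^q)$. We call a system over such a field
\emph{reduced} if $A$ and $\lambda$ have entries in $K\otimes_{\FF_q}R$ and the
matrix $A_0:=A(0)\in\Mat_N(K)$ is invertible.

\begin{lemma}\label{L:Embed}
Let $K$ be an infinite finitely generated field in which $\FF_q$ is
algebraically closed, and let $\Sigma\subset K^\times$ be finite. There exist
$e\geq1$, a separating transcendence basis $z$ of $K\FF_{q^e}$, and an
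$\FF_{q^e}(z)$-embedding $K\FF_{q^e}\to\Frac\FF_{q^e}[\![z]\!]$ which sends
$\Sigma$ into $\FF_{q^e}[\![z]\!]^\times$.
\end{lemma}

\begin{proof}
Write $K=\FF_q(y)(\zeta)$, where $y$ is a separating transcendence basis and
$\zeta$ is integral over $\FF_q[y]$, with minimal polynomial $f(y,\cdot)$. By
the hypothesis on $K$, the polynomial $f$ remains irreducible over every
$\FF_{q^e}(y)$. Choose a nonzero multiple $g\in\FF_q[y]$ of its discriminant
such that $\Sigma\cup\Sigma^{-1}\subset\FF_q[y,1/g][\zeta]$. Choose $e$ and a
point $\alpha$ over $\FF_{q^e}$ such that $g(\alpha)\neq0$ and
$f(\alpha,\cdot)$ has a root in $\FF_{q^e}$. Put $z=y-\alpha$, and lift this
simple root to $\FF_{q^e}[\![z]\!]$ by Hensel's lemma.
\end{proof}

\begin{proposition}\label{P:Reduce}
The zero set of a forward sequence is the union of a finite set and finitely
many sets $eS+j$, where $e\geq1$, $j\geq0$, and $S$ is the zero set of the
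forward sequence of a reduced system.
\end{proposition}

\begin{proof}
For $e\geq1$ and $j\geq0$, the subsequence $(a_{en+j})_n$ is the forward
sequence of a system over $(K\FF_{q^e},q^e)$, namely the image of
\begin{equation}\label{E:progression}
\bigl(\sigma^{j+e-1}(A)\cdots\sigma^{j}(A),\ \sigma^j(\lambda),\ u_j\bigr).
\end{equation}
So we may assume that $\FF_q$ is algebraically closed in $K$. Then
$K\otimes_{\FF_q}K$ is a domain.

Let $c=\sum b_i\otimes r_i\neq0$, with the $b_i$ linearly independent over
$\FF_q$ and the $r_i$ nonzero. Apply Lemma~\ref{L:Embed} to any $\Sigma$
containing the $r_i$. The $b_i$ remain independent over $\FF_{q^e}$, so
\begin{equation}\label{E:cstar}
c_n^*:=\sum b_i\,r_i(0)^{q^n}\neq0\qquad\text{for all }n.
\end{equation}
The sequence $c_n^*$ is periodic, and $v(c[n]-c_n^*)\geq q^n+\min_iv(b_i)$.
Hence $c[n]\neq0$ for all $n$ beyond an explicit bound.

Suppose that $A$ has rank $N'<N$ over the fraction field of
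$K\otimes_{\FF_q}K$. If $N'=0$, then $a_n=0$ for $n\geq1$, and the claim is
trivial. Otherwise write $cA=A'A''$, with $c\neq0$ and with matrices $A'$,
$A''$ over $K\otimes_{\FF_q}K$ of sizes $N\times N'$ and $N'\times N$. After a
shift of the index we have $c[n]\neq0$ for all $n$. Put
$\pi_n=\prod_{i<n}c[i]$ and $u_n'=\pi_nA''[n]u_n$. Then
$\pi_{n+1}u_{n+1}=A'[n]u_n'$, so that
\[
u'_{n+1}=\bigl(\sigma(A'')A'\bigr)[n]\,u_n',\qquad
\pi_{n+1}a_{n+1}=\bigl(\sigma(\lambda)A'\bigr)[n]\,u_n'.
\]
This is a system of size $N'$. By induction we may assume that $\det A\neq0$.

Finally, write $c=\det A$ as above. Apply Lemma~\ref{L:Embed} to the set of all
nonzero second tensor factors occurring in $c$, $A$ and $\lambda$. By
\eqref{E:cstar}, the systems \eqref{E:progression} with $0\leq j<e$ are
reduced.
\end{proof}

For the rest of \S\ref{sec:forward} we fix a reduced system. We write
$\widehat K$ for the completion of $K$ at $v$. The constants $c_0,c_1,\ldots$
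are positive and independent of $n$ and $\mu$.

\subsection{Heights and periods}
The field $\FF_q(z)$ has a product formula, whose places are the irreducible
polynomials of $\FF_q[z]$ and the total degree. For a tuple $b$ over $K$, let
$h_0(b)$ be the corresponding absolute logarithmic height of the projective
point $(1:b)$, and put
\[
h(b):=\omega_d\,[K:\FF_q(z)]\,h_0(b).
\]
The height of a polynomial is that of its tuple of coefficients. We use two
properties.
\begin{enumerate}
\item[(H1)] If the entries of $b'$ are values of polynomials over $\FF_q$ in
tuples $b_1,\ldots,b_k$, of degree at most $\delta_i$ in $b_i$, then
$h(b')\leq\sum\delta_ih(b_i)$.
\item[(H2)] For $b\in K^\times$ we have $|v(b)|\leq h(b)$.
\end{enumerate}
The first holds because all places are non-archimedean. For the second, let
$\sum f_ib^i=0$ be the minimal equation of $b$, with coprime $f_i\in\FF_q[z]$.
Gauss's lemma gives $\max\deg f_i=[\FF_q(z,b):\FF_q(z)]\,h_0(b)$. Hence
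$0\leq v(f_i)\leq h(b)$ whenever $f_i\neq0$. Two nonzero terms of the equation
have the same valuation, and (H2) follows.

\begin{lemma}\label{L:Psi}
There are a matrix $\Psi=\sum\Psi_\mu Z^\mu\in\Mat_N(K[\![Z]\!])$ and a
constant $c_0$ such that
\[
\Psi_0=I_N,\qquad \Psi(Z^q)A_0=A(Z)\Psi(Z),\qquad v(\Psi_\mu)\geq-c_0|\mu|.
\]
\end{lemma}

\begin{proof}
Write $A(Z)^{-1}=\sum A^*_\alpha Z^\alpha$. Expanding it as a geometric series
gives $c>0$ with $v(A^*_\alpha)+v(A_0)\geq-c(1+|\alpha|)$. The functional
equation reads
\[
\Psi_\mu=\sum_{\alpha+q\mu'=\mu}A^*_\alpha\Psi_{\mu'}A_0 .
\]
It holds for $\mu=0$, and it defines $\Psi_\mu$ recursively for $\mu\neq0$. In
the latter case $1+|\alpha|\leq2(|\alpha|+|\mu'|)$, so the bound follows by
induction with $c_0=2c$.
\end{proof}

Fix $n_0\geq1$ with $q^{n_0}>c_0$. For $n\geq n_0$ the series $\Psi(z^{(n)})$
converges, and it is invertible because $v(\Psi(z^{(n)})-I_N)\geq q^n-c_0>0$.
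By the functional equation, the vector
\[
w:=A_0^{-n}\Psi(z^{(n)})^{-1}u_n\in\widehat K^N
\]
does not depend on $n\geq n_0$. We call it the \emph{period vector}. Put
$y_n:=A_0^{-n}u_n\in K^N$. Then
\begin{equation}\label{E:period}
u_n=\Psi(z^{(n)})A_0^nw,\qquad y_n=A_0^{-n}\Psi(z^{(n)})A_0^nw
\qquad(n\geq n_0).
\end{equation}

\subsection{Relations among sequences and among periods}
Consider the $K$-rational points
\[
\xi_n:=\bigl(A_0^n,\ A_0^{-n},\ y_n,\ z^{(n)}\bigr).
\]
Let $\cP=K[B,B',Y,Z]$ be the polynomial ring in the corresponding $2N^2+N+d$
variables, and let $\cP_L$ be its subspace of polynomials of degree at most
$L$. By (H1) we have $h(A_0^{\pm n})=O(n)$, $h(A[n])=O(q^n)$ and
$h(u_{n+1})\leq h(A[n])+h(u_n)$. So there is an integer $\kappa\geq1$ with
$h(\xi_n)\leq\kappa q^n$ for all $n$. By (H1) and (H2),
\begin{equation}\label{E:upper}
v(G(\xi_n))\leq h(G)+\kappa Lq^n
\qquad\text{if }G\in\cP_L\text{ and }G(\xi_n)\neq0.
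\end{equation}

Let $\cB$ be the $K$-algebra of sequences $\NN\to K$ generated by the entries
of $n\mapsto A_0^n$ and $n\mapsto A_0^{-n}$. Let $\cB_L$ be the span of the
monomials of degree at most $L$ in these generators. The shift
$n\mapsto n+1$ maps the finite-dimensional space $\cB_L$ onto itself, and so is
an automorphism of it.

Let $T=(T_1,\ldots,T_N)^{\mathrm{tr}}$ be variables. The \emph{expansion} of
$G\in\cP$ is
\[
G\bigl(A_0^n,\ A_0^{-n},\ A_0^{-n}\Psi(Z)A_0^nT,\ Z\bigr)
=\sum_\mu G_\mu(n,T)Z^\mu .
\]
Expansion is a $K$-algebra homomorphism $\cP\to(\cB\otimes_KK[T])[\![Z]\!]$. If
$G\in\cP_L$, then $G_\mu\in\cB_{2L}\otimes K[T]_{\leq L}$. For $n\geq n_0$,
formula \eqref{E:period} gives
\begin{equation}\label{E:expansion}
G(\xi_n)=\sum_\mu G_\mu(n,w)\,z^{q^n\mu}.
\end{equation}
When $G$ is one of the variables, Lemma~\ref{L:Psi} gives
$v(G_\mu(n,w))\geq-c_1n-c_0|\mu|$. Taking products, we obtain for $G\in\cP_L$
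and $n\geq n_0$
\begin{equation}\label{E:lower}
v\bigl(G_\mu(n,w)\,z^{q^n\mu}\bigr)\geq\wt{\mu}(q^n-c_0)-c_1Ln-h(G).
\end{equation}

Let $I\subset\cP$ be the ideal of those $G$ with $G(\xi_n)=0$ for all large
$n$.

\begin{lemma}\label{L:Ideal}
For $G\in\cP_L$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G\in I$.
\item[(b)] $G_\mu(n,w)=0$ for all $n\in\NN$ and all $\mu$.
\item[(c)] $G_\mu(n,w)=0$ for all $n\in\NN$ and all $\mu$ with
$|\mu|\leq\kappa L$.
\item[(d)] $G(\xi_n)=0$ for all $n\geq n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (b) implies (c) and (d), and (d) implies (a). If (c) holds, then
\eqref{E:lower} gives $v(G(\xi_n))\geq(\kappa L+1)q^n-O(n)$, and (a) follows
from \eqref{E:upper}.

Suppose that (a) holds and (b) fails. Take $\mu$ with $\wt{\mu}$ least such
that the sequence $g(n):=G_\mu(n,w)$ is not identically zero. Let
$\wt{\mu}+\eta$ be the next larger value of $\wt{\cdot}$. From $G(\xi_n)=0$,
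\eqref{E:expansion} and \eqref{E:lower} we get $v(g(n))\geq\eta q^n-O(n)$ for
all large $n$. On the other hand, $g$ is a $\widehat K$-linear combination of
elements of $\cB_{2L}$, on which the shift is invertible. Hence there are
$k\geq1$ and an invertible matrix $U$ such that the vectors
$\mathbf g_n=(g(n),\ldots,g(n+k-1))^{\mathrm{tr}}$ satisfy
$\mathbf g_0=U^{-n}\mathbf g_n$ for all $n$. Letting $n\to\infty$ gives
$\mathbf g_0=0$. Thus $g=0$, a contradiction.
\end{proof}

The next lemma is a standard use of Noetherianity, familiar from the zeroness
problem for polynomial automata~\cite{BDSW17}.

\begin{lemma}\label{L:Zero}
For each $L$ there is an integer $\ell\geq1$ such that every $G\in\cP_L$ which
vanishes at $\ell$ consecutive points $\xi_n,\ldots,\xi_{n+\ell-1}$ lies in
$I$.
\end{lemma}

\begin{proof}
Let $r$ be the tuple of second tensor factors occurring in $A$, and put
$X_n=(A_0^n,A_0^{-n},u_n,z^{(n)},r^{(n)})$. There are polynomial maps $f$ and
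$\pi$ over $K$ with $X_{n+1}=f(X_n)$ and $\xi_n=\pi(X_n)$. Let $\mathbf G$ be
the polynomial of degree $L$ with indeterminate coefficients. Put
$\Gamma_i=\mathbf G(\pi(f^i(X)))$, a polynomial in $X$ and in these
coefficients. By the Hilbert basis theorem there is $\ell\geq1$ with
$\Gamma_\ell\in(\Gamma_0,\ldots,\Gamma_{\ell-1})$. Specializing $\mathbf G$ to
$G$ and $X$ to $X_n$, we see that $\ell$ consecutive zeros are always followed
by another one.
\end{proof}

Let $J\subset K[T]$ be the prime ideal of polynomials vanishing at $w$. Let
$J_1\subset K[T]$ be the ideal generated by the polynomials $G_\mu(n,T)$ with
$G\in I$, $\mu\in\NN^d$ and $n\in\NN$. By Lemma~\ref{L:Ideal} we have
$J_1\subseteq J$. One may think of $J_1$ as the ideal of those relations among
the periods that are visible from identities between sequences. For an ideal
$\mathfrak a\subset K[T]$ we put
\begin{align*}
\chi_{\mathfrak a}(L)&:=\dim_K K[T]_{\leq L}/(\mathfrak a\cap K[T]_{\leq L}),
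&\beta(L)&:=\dim_K\cB_L,\\
s(L)&:=\dim_K\cP_L/(I\cap\cP_L),
&\nu(L)&:=\#\{\mu\in\NN^d\mid |\mu|\leq L\}.
\end{align*}
These are affine Hilbert functions. For large $L$, each is a polynomial whose
degree is the Krull dimension of the algebra concerned. Let $\gamma_0$ and
$\gamma$ be the Krull dimensions of $\cB$ and $K[T]/J$.

\begin{proposition}\label{P:Growth}
For large $L$, the function $s(L)$ is a polynomial of degree
$\gamma_0+\gamma+d$. Moreover, $J$ is a minimal prime over $J_1$.
\end{proposition}

\begin{proof}
The map sending $G\in\cP_L$ to the classes modulo $J$ of the $G_\mu$ with
$|\mu|\leq\kappa L$ has kernel contained in $I$, by Lemma~\ref{L:Ideal}. Hence
\[
s(L)\leq\beta(2L)\,\chi_J(L)\,\nu(\kappa L).
\]

Next let $G\in I$, and write $G_\mu=\sum_k g_k\otimes Q_k$ with linearly
independent $g_k\in\cB$. The vectors $(g_k(n))_k$, $n\in\NN$, span the whole
space. So each $Q_k$ is a linear combination of the $G_\mu(n,T)$, and lies in
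$J_1$. Therefore expansion induces a map
\[
\cP/I\longrightarrow\bigl(\cB\otimes K[T]/J_1\bigr)[\![Z]\!].
\]
Choose monomials $P_i(B,B')$ of degree at most $L$ which give a basis of
$\cB_L$, and monomials $P_j'(T)$ which give a basis of $K[T]_{\leq L}$ modulo
$J_1$. The image of $P_i(B,B')P_j'(Y)Z^\mu$ is $(P_i\otimes P_j')Z^\mu$ plus
terms of higher total degree in $Z$. These images are linearly independent, so
\[
\beta(L)\,\chi_{J_1}(L)\,\nu(L)\leq s(3L).
\]
Since $\chi_J\leq\chi_{J_1}$, the two inequalities give the degree of $s$, and
they show that $K[T]/J_1$ has dimension $\gamma$. A prime which contains $J_1$
and has the same dimension as $J_1$ is minimal over it.
\end{proof}

\subsection{A Liouville-type inequality}
For Theorem~\ref{T:Main} only the case $\fp=J$ of what follows is needed. The
extra freedom is used in \S\ref{sec:algorithm}.

\begin{definition}
Let $\fp\subseteq J$ be a prime ideal of $K[T]$ and let $L\geq1$. The pair
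$(\fp,L)$ is \emph{admissible} if
\begin{equation}\label{E:admissible}
s(L)>\beta(2L)\,\bigl(\chi_\fp(L)-\chi_\fp(L-1)\bigr)\,\nu(\kappa L).
\end{equation}
\end{definition}

For $\fp=J$ the right-hand side is $O(L^{\gamma_0+\gamma+d-1})$. So by
Proposition~\ref{P:Growth}, the pair $(J,L)$ is admissible for all large $L$.

\begin{theorem}\label{T:Liouville}
Let $(\fp,L)$ be admissible. There is a constant $C$ such that every linear
form $F\in K[T]$ with $F\notin\fp$ satisfies
\[
v(F(w))\leq C\,(1+h(F)).
\]
In particular, $\fp$ and $J$ contain the same linear forms.
\end{theorem}

\begin{proof}
Put $D=1+h(F)$. The constants below may depend on $\fp$ and $L$, but not on
$F$. Let $\cW_j$ be the image of $K[T]_{\leq j}$ in $K[T]/\fp$. Let
$\mathcal G$ be a complement of $I\cap\cP_L$ in $\cP_L$ spanned by monomials.
We look for
\[
G\in\mathcal G,\qquad E_\mu\in\cB_{2L}\otimes\cW_{L-1}\quad(|\mu|\leq\kappa L)
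\]
such that
\begin{equation}\label{E:auxiliary}
G_\mu=FE_\mu\quad\text{in }\cB_{2L}\otimes\cW_L\qquad(|\mu|\leq\kappa L).
\end{equation}
Fix bases of monomials in all these spaces. Then \eqref{E:auxiliary} is a
homogeneous linear system over $K$, and by \eqref{E:admissible} it has more
unknowns than equations. The entries of its matrix are fixed polynomials of
degree at most one in the coefficients of $F$. By Cramer's rule and (H1), it
has a nonzero solution of height at most $c_2D$. Multiplication by $F$ is
injective on $\cB\otimes K[T]/\fp$, because $\fp$ is prime and $F\notin\fp$.
So this solution has $G\neq0$, and hence $G\notin I$.

As $\fp\subseteq J$, we may evaluate \eqref{E:auxiliary} at $T=w$. For
$n\geq n_0$, formula \eqref{E:expansion} becomes
\[
G(\xi_n)=F(w)\,e_n+\rho_n,
\]
where
\[
e_n=\sum_{|\mu|\leq\kappa L}E_\mu(n,w)z^{q^n\mu},\qquad
\rho_n=\sum_{|\mu|>\kappa L}G_\mu(n,w)z^{q^n\mu}.
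\]
By (H2), the coordinates of the $E_\mu$ have valuation at least $-c_2D$.
Together with \eqref{E:lower} and \eqref{E:upper}, this gives a constant $c_3$
with
\begin{align*}
v(e_n)&\geq-c_3(D+n),\\
v(\rho_n)&\geq(\kappa L+1)q^n-c_3(D+n),\\
v(G(\xi_n))&\leq\kappa Lq^n+c_3(D+n)\qquad\text{if }G(\xi_n)\neq0.
\end{align*}

Let $n_1\geq n_0$ be least such that $q^n>2c_3(D+n)$ for all $n\geq n_1$. Then
$q^{n_1}\leq c_4D$. By Lemma~\ref{L:Zero} there is $n$ with
$n_1\leq n<n_1+\ell$ and $G(\xi_n)\neq0$, where $\ell$ does not depend on $F$.
For this $n$ we have $v(\rho_n)>v(G(\xi_n))$. Hence $v(F(w)e_n)=v(G(\xi_n))$,
and
\[
v(F(w))\leq\kappa Lq^n+2c_3(D+n)\leq(\kappa L+1)q^n
\leq(\kappa L+1)q^{\ell}c_4D.\qedhere
\]
\end{proof}

\subsection{Passage to constant coefficients}\label{sub:constant}
Write $\lambda(Z)\Psi(Z)=\sum_\mu\lambda_\mu Z^\mu$, with row vectors
$\lambda_\mu$ over $K$. Choose $M\geq0$ such that
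\begin{equation}\label{E:M}
\text{every $\lambda_\mu$ is a $K$-linear combination of those with
$\wt{\mu}\leq M$.}
\end{equation}
Let $w_1',\ldots,w_k'\in K^N$ be a basis of the common kernel of the linear
forms in $J$. A linear form over $K$ vanishes at $w$ if and only if it vanishes
at every $w_j'$.

\begin{proposition}\label{P:Constant}
There is $n_2$ such that, for $n\geq n_2$, we have $a_n=0$ if and only if
\[
\lambda_\mu A_0^nw_j'=0\qquad\text{for all $\wt{\mu}\leq M$ and
$1\leq j\leq k$.}
\]
\end{proposition}

\begin{proof}
By \eqref{E:period} and Lemma~\ref{L:Psi}, for $n\geq n_0$ we have
\[
a_n=\sum_\mu(\lambda_\mu A_0^nw)\,z^{q^n\mu},\qquad
v\bigl((\lambda_\mu A_0^nw)\,z^{q^n\mu}\bigr)\geq\wt{\mu}(q^n-c_0)-c_5n .
\]
If the stated equations hold, then every term vanishes by \eqref{E:M}.

Suppose that they do not hold. Take $\mu$ with $\wt{\mu}$ least such that
$\lambda_\mu A_0^nw\neq0$. Then $\wt{\mu}\leq M$, so $\mu$ lies in a fixed
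finite set and the linear form $F=\lambda_\mu A_0^nT$ has height $O(n)$. By
Theorem~\ref{T:Liouville}, the term of index $\mu$ has valuation at most
$\wt{\mu}q^n+c_6n$. Choose $\eta>0$ such that $\wt{\mu''}\geq\wt{\mu'}+\eta$
whenever $\wt{\mu'}\leq M$ and $\wt{\mu''}>\wt{\mu'}$. Every other term then
has valuation at least $(\wt{\mu}+\eta)(q^n-c_0)-c_5n$. Therefore $a_n\neq0$ as
soon as
\begin{equation}\label{E:n2}
\eta q^n>(M+\eta)c_0+(c_5+c_6)n,
\end{equation}
and this holds for all large $n$.
\end{proof}

Let $t_{\mu,j}$ be indeterminates. By Proposition~\ref{P:Constant}, for
$n\geq n_2$ the sequence $a_n$ has the same zeros as
\begin{equation}\label{E:LRS}
\sum_{\wt{\mu}\leq M}\ \sum_{j=1}^k t_{\mu,j}\,\lambda_\mu A_0^nw_j'.
\end{equation}
The latter satisfies a linear recurrence with constant coefficients. So
Theorem~\ref{T:Derksen}, Proposition~\ref{P:Reduce} and Lemma~\ref{L:Linear}
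give Theorem~\ref{T:Main} for $\epsilon=1$.

\section{Proof of Theorem~\ref{T:Main} for $\epsilon=-1$}\label{sec:backward}

\subsection{Cartier operators}
Let $(a_n)$ be the backward sequence \eqref{E:backward} of a system over
$(K,q)$. Fix a basis $e_1,\ldots,e_s$ of $K$ over its subfield of $q$-th
powers, and define $C_j\colon K\to K$ by $b=\sum_je_jC_j(b)^q$. These maps are
$\FF_q$-linear and satisfy $C_j(bc^q)=C_j(b)c$. An element of $K$ is zero if
and only if all the $C_j$ kill it.

We let $C_j$ act on $K\otimes_{\FF_q}K$ through the first factor, and we regard
$K\otimes_{\FF_q}K$ as a $K$-vector space through the second factor. For a row
vector $\lambda'$ of length $N$ over $K\otimes_{\FF_q}K$, put
\[
\Lambda_j(\lambda'):=C_j(\lambda')A,\qquad
\varphi(\lambda'):=\lambda'[0]u_0 .
\]
These maps are $K$-linear. For a word $\fw=j_1\cdots j_n$ in the letters
$1,\ldots,s$ we write $\Lambda_\fw=\Lambda_{j_1}\cdots\Lambda_{j_n}$.

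\begin{lemma}\label{L:Cartier}
We have $a_n=0$ if and only if $\varphi(\Lambda_\fw\lambda)=0$ for all words
$\fw$ of length $n$. Moreover, $\lambda$ lies in a finite-dimensional
$K$-subspace stable under all the $\Lambda_j$.
\end{lemma}

\begin{proof}
For any $\lambda'$, equation \eqref{E:backward} gives
\[
C_j\bigl(\lambda'[n+1]u_{n+1}\bigr)=C_j(\lambda')[n]\,A[n]u_n
=\Lambda_j(\lambda')[n]\,u_n .
\]
The first assertion follows by induction on $n$.

Let $S_0$ be a finitely generated $\FF_q$-algebra with fraction field $K$ which
contains the first tensor factors occurring in $A$ and $\lambda$. It is a
finitely generated module over its subring of $q$-th powers. So there is a
nonzero $f\in S_0$ with $C_j(S_0)\subseteq S:=S_0[1/f]$ for all $j$. Since
$C_j(b/f^{qi})=C_j(b)/f^i$, the ring $S$ is stable under the $C_j$.

Fix finitely many generators of the algebra $S$, and let $S_{\leq D}$ be the
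$\FF_q$-span of their monomials of degree at most $D$. Such a monomial is the
$q$-th power of a monomial of degree at most $D/q$, times a monomial from a
fixed finite set. Hence there is a constant $c$ with
$C_j(S_{\leq D})\subseteq S_{\leq D/q+c}$ for all $D$. We enlarge $c$ so that
$A$ and $\lambda$ have entries in $S_{\leq c}\otimes K$. For $D=4c$ we have
$D/q+2c\leq D$, so the space $(S_{\leq D}\otimes K)^N$ has the required
properties.
\end{proof}

\subsection{Words of a given length}
A word over an ordered alphabet is called \emph{$k$-divisible} if it can be
written as $\fv\fw_1\cdots\fw_k\fv'$ in such a way that every nontrivial
permutation of $\fw_1,\ldots,\fw_k$ produces a lexicographically smaller word.
We use the following form of Shirshov's height theorem. An explicit value of
$H$ is given in \cite{BK12}.

\begin{theorem}[Shirshov]\label{T:Shirshov}
There is a computable function $H(s,k)$ such that every word in $s$ letters
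which is not $k$-divisible is a product of at most $H(s,k)$ powers of words of
length at most $k$.
\end{theorem}

\begin{proposition}\label{P:Words}
Let $\Lambda_1,\ldots,\Lambda_s$ be endomorphisms of a $K$-vector space of
dimension $r\geq1$. Let $\lambda$ be a vector in this space and $\varphi$ a
linear form on it. The set of $n$ such that $\varphi(\Lambda_\fw\lambda)=0$ for
all words $\fw$ of length $n$ is the zero set of a linear recurrence sequence
with constant coefficients, over a finitely generated extension of $K$.
\end{proposition}

\begin{proof}
Let $\fv_1,\ldots,\fv_l$ be the list of all nonempty words of length at most
$2r$, with the whole list repeated $H(s,2r)$ times. Let $t_1,\ldots,t_l$ and
$Y$ be indeterminates, and define $b_n$ by
\[
\sum_{n\geq0}b_nY^n=\varphi\Bigl(
\bigl(1-t_1Y^{|\fv_1|}\Lambda_{\fv_1}\bigr)^{-1}\cdots
\bigl(1-t_lY^{|\fv_l|}\Lambda_{\fv_l}\bigr)^{-1}\lambda\Bigr),
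\]
where $|\fv|$ is the length of $\fv$. This is a rational function of $Y$, so
$(b_n)$ is a linear recurrence sequence over $K(t_1,\ldots,t_l)$. Comparing
coefficients of monomials in the $t_i$, we see that $b_n=0$ if and only if
$\varphi(\Lambda_\fw\lambda)=0$ for all words of length $n$ of the form
$\fw=\fv_1^{k_1}\cdots\fv_l^{k_l}$ with $k_i\geq0$.

It remains to show that if some word $\fw$ of length $n$ has
$\varphi(\Lambda_\fw\lambda)\neq0$, then a word of this form does. Take the
lexicographically least such $\fw$. By the Amitsur--Levitzki
theorem~\cite{AL50}, the alternating sum of the products of $2r$ matrices of
size $r$, taken in all orders, is zero. If $\fw$ were $2r$-divisible, this
would express $\Lambda_\fw$ as a signed sum of operators $\Lambda_{\fw'}$ with
$\fw'$ of length $n$ and smaller than $\fw$. That contradicts the choice of
$\fw$. By Theorem~\ref{T:Shirshov}, the word $\fw$ has the required form.
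\end{proof}

Lemma~\ref{L:Linear}, Lemma~\ref{L:Cartier}, Proposition~\ref{P:Words} and
Theorem~\ref{T:Derksen} now give Theorem~\ref{T:Main} for $\epsilon=-1$. This
completes its proof.

\section{Applications to dynamics and to function field arithmetic}
\label{sec:applications}

All reductions in this section are explicit. By Theorem~\ref{T:Effective}, the
sets described here can therefore be computed when the data lie in an
explicitly given finitely generated field.

\subsection{Skew-linear maps over Frobenius}
Let $X$ be a geometrically integral variety over $\FF_q$, and let
$\Omega\supseteq\FF_q$ be algebraically closed. Let
$\Fr\colon X_\Omega\to X_\Omega$ be the base change of the $q$-power Frobenius
of $X$.

\begin{corollary}\label{C:DML}
Let $A\in\Mat_N(\Omega(X))$, and let $f$ be one of the rational self-maps
\[
(x,u)\mapsto\bigl(\Fr(x),A(x)u\bigr),\qquad
(x,u)\mapsto\bigl(\Fr(x),A(x)u^{(1)}\bigr)
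\]
of $X_\Omega\times\Aff^N$. Let $(x,u_0)$ be an $\Omega$-point such that $A$ is
regular at every $\Fr^n(x)$. Then for every closed subset $V$, the set
$\{n\in\NN\mid f^n(x,u_0)\in V\}$ is $p$-normal.
\end{corollary}

\begin{proof}
The point $x$ lies in an affine open subset defined over $\FF_q$, and this
subset is stable under $\Fr$. So we may assume that $X$ is closed in $\Aff^m$
and that $\Fr^n(x)=x^{(n)}$. The ideal of common denominators of the entries of
$A$ has generators $g_i$ with no common zero on the orbit of $x$. After
enlarging $\Omega$ by indeterminates $t_i$, we can write $A=A'/g$ with $A'$
polynomial and with $g=\sum t_ig_i$ nonzero on this orbit. For the first map,
apply Theorem~\ref{T:Main} with $\epsilon=1$.

For the second map write $f^n(x,u_0)=(x^{(n)},u_n)$ and put $u_n'=u_n^{(-n)}$.
Let $c$ be the tuple of coefficients of $A'$, of $g$, and of equations $Q_i$
for $V$. Put $c'=c^{(-1)}$. Then
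\[
u_{n+1}'=A(x^{(n)})^{(-n-1)}u_n',
\]
and the matrix on the right is the value at $c'^{(-n)}$ of a fixed matrix of
rational functions, regular at these points. Likewise $Q_i(x^{(n)},u_n)^{(-n)}$
is a fixed polynomial in $c'^{(-n)}$ and $u_n'$. Apply Theorem~\ref{T:Main}
with $\epsilon=-1$.
\end{proof}

\subsection{Carlitz differential equations}
Let $\Omega$ be a perfect field containing the rational function field
$\FF_q(\theta)$. On formal series $f(z)=\sum_{n\geq0}a_nz^{q^n}$ over $\Omega$,
in one variable $z$, we have the operators
\[
\tau f:=f^q,\qquad (\Delta f)(z):=f(\theta z)-\theta f(z).
\]
The Carlitz derivative is $\tau^{-1}\Delta$. With $\tau$ and the scalars it
generates the function field counterpart of the Weyl algebra (see \cite{K09}).
After multiplication by a power of $\tau$, a linear differential equation with
polynomial coefficients takes the form
\begin{equation}\label{E:Carlitz}
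\sum_{i,j\geq0}c_{ij}\,\tau^i\Delta^jf=0,
\end{equation}
where the sum is finite and the $c_{ij}\in\Omega$ are not all zero.

\begin{corollary}\label{C:Rubel}
If $f=\sum a_nz^{q^n}$ satisfies \eqref{E:Carlitz}, then $\{n\mid a_n=0\}$ is
$p$-normal.
\end{corollary}

\begin{proof}
For $n\geq i$, the coefficient of $z^{q^n}$ in $\tau^i\Delta^jf$ is
$(\theta^{q^n}-\theta^{q^i})^ja_{n-i}^{q^i}$. Put $b_n=a_n^{(-n)}$. Taking
$q^n$-th roots, we get for large $n$
\[
\sum_iP_i(n)\,b_{n-i}=0,\qquad
P_i(n):=\sum_jc_{ij}^{(-n)}\Bigl(\theta-\bigl(\theta^{(-n)}\bigr)^{q^i}\Bigr)^j.
\]
Each $P_i(n)$ is a fixed polynomial in $x^{(-n)}$, where $x=(\theta,(c_{ij}))$.
Let $i$ be least such that some $c_{ij}$ is nonzero. Then $P_i(n)^{q^n}$ is the
value at $\theta^{q^n}$ of a fixed nonzero polynomial, so it is nonzero for
large $n$. Solve for $b_{n-i}$, pass to the companion matrix, and apply
Theorem~\ref{T:Main} with $\epsilon=-1$.
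\end{proof}

\begin{remark}
Arithmetic progressions do not suffice here. The operator $S=\Delta+\theta$
sends $f(z)$ to $f(\theta z)$ and commutes with $\tau$. For
$\alpha\in\FF_q[\theta]$, the series $f_\alpha=\sum_n(\alpha^nz)^{q^n}$
satisfies $(1-\tau\alpha(S))f_\alpha=z$. Let $f=f_{\theta+1}-f_\theta-f_1$.
Applying the three operators $1-\tau\alpha(S)$ to $f$ leaves a linear
combination of $z$, $z^q$ and $z^{q^2}$, which is killed by
$\prod_{i=0}^2(S-\theta^{q^i})$. So $f$ satisfies an equation
\eqref{E:Carlitz}, and its coefficient $a_n$ vanishes exactly when $n$ is a
power of $p$.
\end{remark}

\subsection{Truncated multizeta values}
For a tuple $\fs=(s_1,\ldots,s_r)$ of positive integers put
\[
S_{<n}(\fs):=\sum\frac1{f_1^{s_1}\cdots f_r^{s_r}}\in\FF_q(\theta),
\]
the sum being over monic $f_i\in\FF_q[\theta]$ with
$n>\deg f_1>\cdots>\deg f_r$. These are the partial sums of Thakur's multizeta
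values.

\begin{corollary}\label{C:MHS}
Let $\fs_1,\ldots,\fs_l$ be such tuples, and let $Q$ be a polynomial over
$\FF_q(\theta)$ in $l+1$ variables. The set of $n$ with
\[
Q\bigl(\theta^{q^n},S_{<n}(\fs_1),\ldots,S_{<n}(\fs_l)\bigr)=0
\]
is finite or cofinite.
\end{corollary}

\begin{proof}
We use the triangular systems of Anderson and Thakur~\cite{AT09}. Let
$L_n=\prod_{i=1}^n(\theta-\theta^{q^i})$. By \cite[\S3.7]{AT90}, for each
$s\geq1$ there is $g_s\in\FF_q(\theta)[X]$ such that, for all $n$, the sum of
$f^{-s}$ over the monic $f$ of degree $n$ equals $g_s(\theta^{q^n})/L_n^s$.
Given $\fs$, put $k_j=s_j+\cdots+s_r$ and
\[
U_j(n)=L_n^{k_j}S_{<n}(s_j,\ldots,s_r)\quad(1\leq j\leq r),\qquad
U_{r+1}(n)=1.
\]
Then
\[
U_j(n+1)=\bigl(\theta-\theta^{q^{n+1}}\bigr)^{k_j}
\bigl(U_j(n)+g_{s_j}(\theta^{q^n})U_{j+1}(n)\bigr).
\]
With $K=\FF_q(\theta)$ and $z=\theta$, this is the recurrence of a reduced
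system. Its matrix $A_0$ is triangular, with the distinct eigenvalues
$\theta^{k_1},\ldots,\theta^{k_r},1$.

Take the direct sum of these recurrences for $\fs_1,\ldots,\fs_l$ and of the
recurrence for $L_n$, and pass to all monomials up to a large degree. We obtain
a reduced system whose forward sequence is the given expression times a fixed
power of $L_n$. Its matrix $A_0$ is diagonalizable, and its eigenvalues are
powers of $\theta$. So each sequence $\lambda_\mu A_0^nw_j'$ in
Proposition~\ref{P:Constant} is a polynomial in $\theta^n$. Such a sequence
vanishes identically or only finitely often.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

An \emph{explicit field} is a finite extension of some $\FF_p(t_1,\ldots,t_k)$,
given by successive minimal polynomials. Over such a field one can factor
polynomials, compute Gr\"obner bases, and decide whether an ideal is prime
(see \cite{S74}). One can also find the field of constants, a separating
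transcendence basis with a primitive element, and the Cartier operators, and
one can test linear dependence over $\FF_q$.

\subsection{The effective theorem}

\begin{theorem}\label{T:Effective}
There is an algorithm which, given the data of Theorem~\ref{T:Main} with
coefficients in an explicit field, describes $\cR$ in terms of finite sets,
arithmetic progressions and elementary $p$-nested sets.
\end{theorem}

The constructions of Lemma~\ref{L:Linear} and \S\ref{sec:backward} are
explicit. So for $\epsilon=-1$ the theorem follows from the second assertion of
Theorem~\ref{T:Derksen}.

Let $\epsilon=1$. The proof of Proposition~\ref{P:Reduce} is explicit, so we
may fix a reduced system. Hensel's lemma gives the series $A(Z)$, $\lambda(Z)$
and $\Psi(Z)$ to any order, and the valuation of any element of $K$. Minimal
polynomials give upper bounds for heights. The definition of $w$ gives
$v(w)\geq v(A_0^{-n_0})+v(u_{n_0})$. Hence $c_0$, $n_0$, $c_1$, $c_5$ and
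$\kappa$ can be computed.

For each $L$, the integer $\ell$ of Lemma~\ref{L:Zero} is found by ideal
membership tests. By Lemmas~\ref{L:Ideal} and~\ref{L:Zero}, the space
$I\cap\cP_L$ is the common kernel of the evaluations at
$\xi_{n_0},\ldots,\xi_{n_0+\ell-1}$. So this space and $s(L)$ can be computed.
The same is true of $\beta(L)$, because Lemma~\ref{L:Ideal} identifies $\cB$
with the image of $K[B,B']$ in $\cP/I$. Two things remain to be found: the
number $M$ of \eqref{E:M}, and an admissible pair.

\begin{lemma}\label{L:FindM}
One can compute a number $M$ satisfying \eqref{E:M}.
\end{lemma}

\begin{proof}
Put $\Theta_i=\sigma^i(\lambda)\sigma^{i-1}(A)\cdots\sigma(A)A$, with
$\Theta_0=\lambda$. By Lemma~\ref{L:Psi},
\[
\lambda(Z^{q^i})\Psi(Z^{q^i})=\Theta_i(Z)\Psi(Z)A_0^{-i}.
\]
The Kronecker products of $\Theta_i$ with $A_0^{-i}$, for $0\leq i\leq N^3$,
are $N^3+1$ vectors of length $N^3$ over the domain $K\otimes_{\FF_q}R$. Using
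minors we compute a linear relation among them, with coefficients
$g_i\in K\otimes_{\FF_q}R$ not all zero. For every $y\in K^N$, the series
$f=\lambda(Z)\Psi(Z)y$ then satisfies
\[
\sum_ig_i(Z)f(Z^{q^i})=0.
\]
For a nonzero series $g\in K[\![Z]\!]$, let $o(g)$ be the least $\wt{\mu}$ such
that $Z^\mu$ occurs in $g$. Let $M$ be the largest of the numbers $o(g_i(Z))$
with $g_i\neq0$. If $f\neq0$, then two nonzero terms of the sum have the same
order, and this gives $o(f)\leq M$. So any $y$ that is killed by the
$\lambda_\mu$ with $\wt{\mu}\leq M$ is killed by all $\lambda_\mu$. This is
\eqref{E:M}.
\end{proof}

\begin{lemma}\label{L:FindPair}
One can compute an admissible pair $(\fp,L)$.
\end{lemma}

\begin{proof}
We first show that the elements of $J$ can be enumerated. By
Proposition~\ref{P:Growth}, the ideal $J$ is nilpotent modulo $J_1$ in the
local ring $K[T]_J$. Hence a polynomial $Q$ lies in $J$ if and only if there
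are $P\in K[T]$ and $k\geq1$ with
\[
PQ^k\in J_1,\qquad P(w)\neq0 .
\]
When the first condition holds it can be confirmed in finite time, since we can
enumerate $I$, and with it the generators of $J_1$. For the second, note that
\eqref{E:period} gives a computable constant $c_P$ with
\[
v\bigl(P(y_n)-P(w)\bigr)\geq q^n-c_Pn\qquad(n\geq n_0).
\]
So $P(w)\neq0$ if and only if $v(P(y_n))<q^n-c_Pn$ for some $n\geq n_0$. This
too can be confirmed in finite time when it holds. Running these tests in
parallel over all $(Q,P,k)$ produces a list $Q_1,Q_2,\ldots$ of the elements of
$J$.

Now run through the pairs $(i,L)$ of positive integers. Test whether
$\fp=(Q_1,\ldots,Q_i)$ is prime and whether \eqref{E:admissible} holds. Any
pair which passes both tests gives an admissible $(\fp,L)$. Some pair does
pass, because $\fp=J$ for large $i$, and $(J,L)$ is admissible for large $L$.
\end{proof}

\subsection{The steps for $\epsilon=1$}
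The following procedure completes the proof of Theorem~\ref{T:Effective}.
\begin{enumerate}
\item[(I)] Use Lemma~\ref{L:Linear} and Proposition~\ref{P:Reduce} to pass to
finitely many reduced systems. Apply (II)--(V) to each of them.
\item[(II)] Compute $M$ by Lemma~\ref{L:FindM}, and an admissible pair
$(\fp,L)$ by Lemma~\ref{L:FindPair}.
\item[(III)] Compute a basis $w_1',\ldots,w_k'$ of the common kernel of the
linear forms in $\fp$. By Theorem~\ref{T:Liouville}, these forms are exactly
the linear forms in $J$.
\item[(IV)] Write down the linear system \eqref{E:auxiliary} with
indeterminate $F$. Its size and the heights of its coefficients give $c_2$, and
then $c_3$, $c_4$, $C$ and $c_6$. Obtain $n_2\geq n_0$ from \eqref{E:n2}.
\item[(V)] Test the indices $n<n_2$ directly. For $n\geq n_2$, apply Derksen's
algorithm to the sequence \eqref{E:LRS}.
\end{enumerate}

\begin{remark}
The search in Lemma~\ref{L:FindPair} always terminates, but the proof gives no
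bound for its length. We make no claim about the complexity of the algorithm.
\end{remark}

\end{document}
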